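# A short proof of the separation of the cardinal characteristics of the strong measure zero ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle, Cardona and Mejía proved a preservation theorem for the additivity of the strong measure zero ideal $\mathcal{SN}$. With it they forced
$$\operatorname{add}(\mathcal{SN})<\operatorname{cov}(\mathcal{SN})<\operatorname{non}(\mathcal{SN})<\operatorname{cof}(\mathcal{SN}),$$
both alone and together with Cichoń's maximum. We give shorter proofs of all three results. One theorem, about strong measure zero sets meeting closed sets, controls the additivity and the covering number at once.

## 1. Introduction

This paper reproves the three main theorems of Brendle, Cardona and Mejía [BCM25] on the ideal $\mathcal{SN}$ of strong measure zero subsets of $2^\omega$. The notation is explained in Sections 2–4.

Judah and Shelah [JS89] kept $\operatorname{add}(\mathcal{SN})$ small along finite support (FS) iterations of posets with precaliber $\aleph_1$. Pawlikowski [Paw90] showed that these iterations keep $\operatorname{cov}(\mathcal{SN})$ small too. Models with three different values appeared in [CMR22, Car22]. For four values one has to raise the covering number without raising the additivity, and the first theorem of [BCM25] makes this possible.

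Let $\theta_0$ be uncountable regular and $\theta_0\le\lambda=\lambda^{<\theta_0}$. Call a FS iteration *$(\theta_0,\lambda)$-standard* if its iterands are non-trivial $\theta_0$-cc posets of size ${\le}\lambda$, and its length is an ordinal product $\pi=\lambda\delta$ with $0<\delta<\lambda^+$ and $\operatorname{cf}(\pi)\ge\theta_0$.

**Theorem A** ([BCM25]). *Let $\theta\in[\theta_0,\lambda]$ be regular. Every $(\theta_0,\lambda)$-standard iteration of $\theta$-$\mathbf R^f_{\mathcal G}$-good posets forces $\mathbf C_{[\lambda]^{<\theta}}\preceq_{\mathrm T}\mathcal{SN}$. In particular, it forces $\operatorname{add}(\mathcal{SN})\le\theta$ and $\lambda\le\operatorname{cof}(\mathcal{SN})$.*

The second theorem gives four different values when, for example, $\kappa=\aleph_2$ and $\lambda=(2^{\aleph_1})^+$.

**Theorem B** ([BCM25]). *Let $\kappa$ be uncountable regular and $\kappa\le\lambda=\lambda^{\aleph_0}=\operatorname{cof}([\lambda]^{<\kappa})$. Some ccc poset forces*
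$$\operatorname{add}(\mathcal N)=\operatorname{add}(\mathcal{SN})=\aleph_1,\qquad \operatorname{cov}(\mathcal N)=\operatorname{cov}(\mathcal{SN})=\operatorname{non}(\mathcal M)=\kappa,$$
$$\operatorname{cov}(\mathcal M)=\operatorname{non}(\mathcal{SN})=\mathfrak c=\lambda<\operatorname{cof}(\mathcal{SN}).$$

The third adds Cichoń's maximum.

**Theorem C** ([BCM25]). *Let $\lambda^{\mathfrak b}_1\le\dots\le\lambda^{\mathfrak b}_5\le\lambda^{\mathfrak d}_5\le\dots\le\lambda^{\mathfrak d}_1$ be uncountable regular cardinals, and let $\lambda=\lambda^{\aleph_0}\ge\lambda^{\mathfrak d}_1$. Some ccc poset forces $\mathfrak c=\lambda$, $2^{\mathfrak d}=(\lambda^{\lambda^{\mathfrak d}_4})^V$, $\operatorname{cof}(\mathcal{SN})\ge\lambda^{\mathfrak d}_1$, and the following values for all Yorioka ideals $\mathcal I_f$.*

| $i$ | equal to $\lambda^{\mathfrak b}_i$ | equal to $\lambda^{\mathfrak d}_i$ |
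|---|---|---|
| 1 | $\operatorname{add}(\mathcal N)$, $\operatorname{add}(\mathcal I_f)$, $\operatorname{add}(\mathcal{SN})$ | $\operatorname{cof}(\mathcal N)$, $\operatorname{cof}(\mathcal I_f)$ |
| 2 | $\operatorname{cov}(\mathcal N)$ | $\operatorname{non}(\mathcal N)$ |
| 3 | $\mathrm{supcov}$, $\operatorname{cov}(\mathcal{SN})$ | $\operatorname{non}(\mathcal{SN})$ |
| 4 | $\mathfrak b$ | $\mathfrak d$ |
| 5 | $\operatorname{non}(\mathcal M)$ | $\operatorname{cov}(\mathcal M)$ |

*If $\operatorname{cof}\big(([\lambda^{\mathfrak d}_1]^{<\lambda^{\mathfrak b}_1})^{\lambda^{\mathfrak d}_4}\big)=\lambda^{\mathfrak d}_1$ in the ground model, the poset also forces $\operatorname{cof}(\mathcal{SN})=\lambda^{\mathfrak d}_1$.*

Our proofs are simpler than those of [BCM25] in four ways.

1. The theory of goodness supports is replaced by a direct induction (Lemma 3.3).
2. Algebras with a finitely additive measure are handled by one averaging argument (Lemma 4.2). It uses no density property, no intersection numbers, and not the embedding theorem of Kamburelis [Kam89].
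3. One result (Theorem 4.3) yields the bounds for $\operatorname{add}(\mathcal{SN})$, $\operatorname{add}(\mathcal I_f)$, $\operatorname{add}(\mathcal N)$ and $\operatorname{cov}(\mathcal{SN})$. The preservation theorems of Kamburelis and Pawlikowski are no longer needed as inputs.
4. The submodel argument for Theorem C runs in ZFC, so there is no GCH assumption to remove afterwards.

Theorems A and B are proved from textbook facts alone. For Theorem C we also quote Fact 2.1 and Theorem 6.2, whose sources are used in [BCM25] as well.

Several ideas are borrowed. The sets $X_\beta$ of Theorem 4.3, and the use of a generic branch to find points in them, come from [BCM25]. Goodness and the arguments for Lemma 3.2 go back to [JS90, Bre91]. Lemma 3.3 is a form of a theorem of [BCM25, Sec. 4], where an unpublished proof without supports, by Fuchino and Mejía, is also reported. Lemma 6.1 adapts an argument of Kamo and Osuga [KO14], and Subsection 6.3 streamlines the method of [GKMS22].

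The closest later work is by Goto [Got26, Subsec. 5.6], who carries the method of [BCM25] over to the universally null sets. For that purpose he proves that algebras with a strictly positive finitely additive measure are good for a relational system defined through Lebesgue measure. Lemma 4.2 is a result of the same kind, and we claim no priority for its statement or for its consequence about null sets.

**Structure of the paper.** Section 2 fixes notation, and Section 3 proves two preservation lemmas. Theorems A, B and C are proved in Sections 4, 5 and 6, respectively. Section 7 comments on the scope of the method.

## 2. Relational systems and cardinal characteristics

### 2.1. Relational systems

In a relational system $\mathbf R=\langle X,Y,\sqsubset\rangle$, we say that $y$ *bounds* $x$ if $x\sqsubset y$. The cardinal $\mathfrak b(\mathbf R)$ is the least size of a subset of $X$ with no common bound. The cardinal $\mathfrak d(\mathbf R)$ is the least size of a subset of $Y$ containing a bound for each $x\in X$. A point is *unbounded over* $M$ if no member of $Y\cap M$ bounds it.

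Let $\theta\le|I|$ be regular. A family $\langle x_i:i\in I\rangle$ is *$\theta$-$\mathbf R$-unbounded* if each $y\in Y$ bounds $x_i$ for fewer than $\theta$ indices $i$. The Tukey relation $\mathbf C_{[I]^{<\theta}}\preceq_{\mathrm T}\mathbf R$ says exactly that such a family exists. It implies $\mathfrak b(\mathbf R)\le\theta$ and $|I|\le\mathfrak d(\mathbf R)$.

We use the following systems, where $\mathcal J$ is an ideal on $2^\omega$, and $\mathcal N$ and $\mathcal M$ are the null and meager ideals. See [BJ95, Ch. 2] for the last two rows.

| $\mathbf R$ | $\mathfrak b(\mathbf R)$ | $\mathfrak d(\mathbf R)$ |
|---|---|---|
| $\mathcal J=\langle\mathcal J,\mathcal J,\subseteq\rangle$ | $\operatorname{add}(\mathcal J)$ | $\operatorname{cof}(\mathcal J)$ |
| $\mathbf C^\perp_{\mathcal J}=\langle\mathcal J,2^\omega,\not\ni\rangle$ | $\operatorname{cov}(\mathcal J)$ | $\operatorname{non}(\mathcal J)$ |
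| $\mathbf D=\langle\omega^\omega,\omega^\omega,\le^*\rangle$ | $\mathfrak b$ | $\mathfrak d$ |
| $\mathbf{Lc}=\langle\omega^\omega,\prod_k[\omega]^{\le k},\in^*\rangle$ | $\operatorname{add}(\mathcal N)$ | $\operatorname{cof}(\mathcal N)$ |
| $\mathbf{Ed}=\langle\omega^\omega,\omega^\omega,\text{eventually different}\rangle$ | $\operatorname{non}(\mathcal M)$ | $\operatorname{cov}(\mathcal M)$ |

### 2.2. Strong measure zero sets

For functions in $\omega^\omega$, "increasing" means strictly increasing. Write $2^f=\prod_k2^{f(k)}$. A set $X\subseteq2^\omega$ is in $\mathcal{SN}$ if, for each increasing $f$, some $\sigma\in2^f$ satisfies $X\subseteq\bigcup_k[\sigma(k)]$. No perfect set is in $\mathcal{SN}$. Let $[\sigma]_\infty$ be the set of reals that extend $\sigma(k)$ for infinitely many $k$.

For increasing $f$, the *Yorioka ideal* $\mathcal I_f$ consists of the subsets of those $[\sigma]_\infty$ for which $\forall m\,\forall^\infty k\colon|\sigma(k)|\ge f(k^m)$. The minimum of the additivities of these ideals is denoted by $\mathrm{minadd}$. The suprema of their covering numbers and cofinalities are $\mathrm{supcov}$ and $\mathrm{supcof}$.

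A *box* is a product $\prod_{i\in w}A_i$ with $A_i\in[\mu]^{<\theta}$. We write $\operatorname{cov}(([\mu]^{<\theta})^w)$ for the least number of boxes covering $\mu^w$, and $\operatorname{cof}(([\mu]^{<\theta})^w)$ for the cofinality of the boxes under inclusion.

**Fact 2.1.**

(a) [Yor02] *Each $\mathcal I_f$ is a $\sigma$-ideal contained in $\mathcal N$, and $\mathcal{SN}=\bigcap_f\mathcal I_f$.*

(b) (Kamo, see [CM19, Cor. 3.14]) *$\operatorname{add}(\mathcal N)\le\operatorname{add}(\mathcal I_f)$ and $\operatorname{cof}(\mathcal I_f)\le\operatorname{cof}(\mathcal N)$. Hence $\operatorname{add}(\mathcal N)\le\operatorname{add}(\mathcal{SN})$.*

(c) [CM25, Thm. 4.8] *$\operatorname{cof}(\mathcal{SN})\le\operatorname{cov}\big(([\mathrm{supcof}]^{<\mathrm{minadd}})^{\mathfrak d}\big)$.*

### 2.3. Forcing

We write $V_\alpha$ for the extension by the first $\alpha$ steps $\mathbb P_\alpha$ of a FS iteration. For uncountable regular $\theta$, a FS iteration of $\theta$-cc posets is $\theta$-cc and adds no reals at limits of cofinality ${\ge}\theta$. If the iterands are non-trivial, then $V_{\alpha+\omega}$ contains a Cohen real over $V_\alpha$, and hence a generic over $V_\alpha$ for each countable poset in $V_\alpha$. For a $(\theta_0,\lambda)$-standard iteration, $\lambda$ names suffice to list all reals, and each can be taken to be a $\mathbb P_\alpha$-name for some $\alpha<\pi$.

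A *pfam* is a strictly positive finitely additive probability measure on a Boolean algebra. An algebra with a pfam is ccc. By the Hahn–Banach theorem a pfam extends to the completion, where it is still strictly positive by density.

For a family $\mathcal C$ of closed subsets of $2^\omega$, let $\mathbb B(\mathcal C)$ be the subalgebra of the measure algebra generated by $\mathcal C$ and the clopen sets under the finite Boolean operations. It has size at most $|\mathcal C|+\aleph_0$, it is the same in all models containing $\mathcal C$, and Lebesgue measure is a pfam on it. Its generic real lies in each member of $\mathcal C$ that belongs to the generic filter. If countably many members of $\mathcal C$ have a union of measure one, they are predense, so the generic real lies in that union.

Given a family $F$ of Borel null sets, choose for each of them a disjoint $F_\sigma$ set of measure one, and let $\mathcal C$ consist of the closed pieces. Then $\mathbb B_F:=\mathbb B(\mathcal C)$ adds a real outside $\bigcup F$.

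## 3. Preservation theory

Throughout, $\theta$ is an uncountable regular cardinal.

**Definition 3.1.** Call $\mathbf R=\langle X,Y,\sqsubset\rangle$ an *$F_\sigma$ system* if

- $X$ is a Polish space;
- $Y=\bigcup_nY_n$, where the $Y_n$ are closed subsets of a Polish space;
- ${\sqsubset}=\bigcup_n{\sqsubset_n}$, where $\sqsubset_n$ is a closed subset of $X\times Y_n$.

The system is *compact* if every $Y_n$ is compact. It is reinterpreted in extensions through its codes.

A poset is *$\theta$-$\mathbf R$-good* if, for every name $\dot y$ for a member of $Y$, there is an $H\in[Y]^{<\theta}$ such that every $x\in X$ unbounded over $H$ is forced to satisfy $x\not\sqsubset\dot y$. We omit $\theta$ when it is $\aleph_1$.

**Lemma 3.2.** *Let $\mathbf R$ be an $F_\sigma$ system, $\dot y$ a $\mathbb Q$-name for a member of $Y$, and $C\subseteq\mathbb Q$. Assume that $C$ is a singleton, or that $C$ is centered and $\mathbf R$ is compact. Then some countable $H\subseteq Y$ contains a bound for every $x$ such that $p\Vdash x\sqsubset_n\dot y$ for some $p\in C$ and $n<\omega$.*

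*Consequently, posets of size ${<}\theta$ are $\theta$-$\mathbf R$-good, and $\sigma$-centered posets are $\mathbf R$-good when $\mathbf R$ is compact.*

*Proof.* Fix $n$. Consider the closed sets $\{y:x\sqsubset_ny\}\subseteq Y_n$, for those $x$ such that some member of $C$ forces $x\sqsubset_n\dot y$. It suffices to find a point common to all of them.

If $C=\{p\}$, choose $p\ge p_0\ge p_1\ge\cdots$ so that $p_k$ forces $\dot y$ to be within $2^{-k}$ of a ground model point $z_k$. Then $\lim z_k$ belongs to every closed set into which $p$ forces $\dot y$.

If $C$ is centered, any finitely many of the sets are forced by one condition to intersect. They intersect by absoluteness, and compactness gives a common point.

For the last assertion, cover $\mathbb Q$ by such sets $C$ and take the union of the sets $H$. ∎

**Lemma 3.3.** *Let $\mathbf R$ be an $F_\sigma$ system, and consider a FS iteration of $\theta$-cc $\theta$-$\mathbf R$-good posets of limit length $\pi\ge\theta$. For $\alpha<\pi$, let $\dot x_\alpha$ be a $\mathbb P_{\alpha+\omega}$-name for a point unbounded over $V_\alpha$. Then $\langle x_\alpha:\alpha<\pi\rangle$ is $\theta$-$\mathbf R$-unbounded in $V_\pi$.*

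*Proof.* Work in $V_\pi=V[G]$ and put $B(y)=\{\alpha:x_\alpha\sqsubset y\}$. We show by induction on $\delta\le\pi$ that $|B(y)|<\theta$ for all $y\in Y\cap V_\delta$.

For such $y$ we have $B(y)\subseteq\delta$, which settles $\delta=0$. Only countably many $\alpha$ satisfy $\alpha<\delta\le\alpha+\omega$. So it suffices to find $H\subseteq Y\cap\bigcup_{\gamma<\delta}V_\gamma$ of size ${<}\theta$ such that
$$\alpha\in B(y)\text{ and }\alpha+\omega<\delta\quad\Longrightarrow\quad\alpha\in\bigcup_{z\in H}B(z).$$

If $\delta=\gamma+1$, these $x_\alpha$ lie in $V_\gamma$, and goodness of the last iterand gives $H$. If $\operatorname{cf}(\delta)\ge\theta$, take $H=\{y\}$.

Otherwise, fix a cofinal $D\subseteq\delta$ of size ${<}\theta$ and a $\mathbb P_\delta$-name $\dot y$ for $y$ that is forced to be in $Y$. For $\gamma\in D$, apply Lemma 3.2 in $V_\gamma$ to $\dot y$ and the trivial condition of $\mathbb P_\delta/\mathbb P_\gamma$. This gives a countable $H_\gamma\in V_\gamma$. Let $H=\bigcup_{\gamma\in D}H_\gamma$.

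Suppose that $\alpha\in B(y)$ and $\alpha+\omega<\delta$. Some $p\in G\cap\mathbb P_\delta$ forces $\dot x_\alpha\sqsubset_n\dot y$ for some $n$. Take $\gamma\in D$ with $\alpha+\omega\le\gamma$ and $p\in\mathbb P_\gamma$. In $V_\gamma$, the trivial condition of the quotient forces $x_\alpha\sqsubset_n\dot y$. Hence a member of $H_\gamma$ bounds $x_\alpha$. ∎

## 4. Forcing the additivity of $\mathcal{SN}$ small

We construct strong measure zero sets such that every closed set of a prescribed kind meets almost all of them. Trees are subtrees of $2^{<\omega}$, viewed as points of the compact space $\mathcal P(2^{<\omega})$. For $t\in T$, let $T[t]$ be the tree of nodes of $T$ comparable with $t$.

**Definition 4.1.** A *tree class* is an increasing union $\mathcal T=\bigcup_n\mathcal T_n$ of compact sets of infinite trees. A non-empty tree $T$ is *locally in* $\mathcal T$ if every node has an extension $t\in T$ with $T[t]\in\mathcal T$.

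Let $\Sigma=\{\sigma\in(2^{<\omega})^\omega:\forall k\ |\sigma(k)|\ge k\}$. We identify $\mathcal T$ with the compact $F_\sigma$ system $\langle\Sigma,\mathcal T,\sqsubset\rangle$ given by
$$\sigma\sqsubset_nT\iff T\in\mathcal T_n\text{ and }\sigma(k)\notin T\text{ for all }k\ge n.$$
Thus $\sigma\not\sqsubset T$ means that $\sigma(k)\in T$ infinitely often.

One example is the compact class $\mathcal T^\infty$ of all infinite trees. Another is the class $\mathcal T^+$ of trees of positive measure, with
$$\mathcal T^+_n=\{T:\forall k\ |T\cap2^k|\ge2^{k-n}\}.$$

**Lemma 4.2.** *Every Boolean algebra with a pfam $\mu$ is $\mathcal T^+$-good.*

*Proof.* We may assume that the algebra is complete. Let $\dot T$ name a member of $\mathcal T^+$. Fix $n$ and put $\varepsilon=2^{-n-1}$. For finite $F\subseteq2^{<\omega}$, let $a_F=\|\dot T\in\mathcal T^+_n\text{ and }\dot T\cap F=\emptyset\|$. When $a_F\ne0$, define
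$$w_F(s)=\frac{\mu(a_F\wedge\|s\in\dot T\|)}{\mu(a_F)},\qquad T_F=\{s:w_F(s)\ge\varepsilon\}.$$
Then $T_F$ is a tree. It belongs to $\mathcal T^+_{n+1}$, because
$$2\varepsilon\,2^k\le\sum_{s\in2^k}w_F(s)\le|T_F\cap2^k|+\varepsilon\,2^k.$$

Suppose that $p\Vdash\sigma\sqsubset_n\dot T$, and let $S=\{\sigma(k):k\ge n\}$. The infimum $r$ of $\mu(a_F)$ over finite $F\subseteq S$ is at least $\mu(p)>0$. Choose a finite $F\subseteq S$ with $\mu(a_F)<(1+\varepsilon)r$. For every $s\in S$,
$$\mu(a_F\wedge\|s\in\dot T\|)=\mu(a_F)-\mu(a_{F\cup\{s\}})<\varepsilon r\le\varepsilon\mu(a_F).$$
So $S\cap T_F=\emptyset$, and $\sigma\sqsubset T_F$. The countably many trees $T_F$, as $n$ and $F$ vary, witness goodness. ∎

**Theorem 4.3.** *Let $\theta_0\le\theta\le\lambda$ and let $\mathcal T$ be a tree class. Every $(\theta_0,\lambda)$-standard iteration of $\theta$-$\mathcal T$-good posets adds sets $X_\beta\in\mathcal{SN}$, for $\beta<\lambda$, such that every tree $T\in V_\pi$ locally in $\mathcal T$ satisfies*
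$$|\{\beta<\lambda:X_\beta\cap[T]=\emptyset\}|<\theta.$$

*Proof.* Let $\mathcal F$ be a set of at most $\lambda$ names listing the increasing functions of $V_\pi$, each a $\mathbb P_\alpha$-name for some $\alpha<\pi$. Every non-empty final segment of $\pi$ has size $\lambda$. So a recursion of length $\lambda$ gives an injection $e\colon\lambda\times\mathcal F\to\pi$ such that $\dot f$ is a $\mathbb P_{e(\beta,\dot f)}$-name. Put $\dot f_\alpha=\dot f$ if $\alpha=e(\beta,\dot f)$, and let $f_\alpha$ be the identity for all other $\alpha$.

Let $\dot\sigma_\alpha$ be a $\mathbb P_{\alpha+\omega}$-name for a Cohen real in $2^{f_\alpha}$ over $V_\alpha$, and set
$$X_\beta=\bigcap_{\dot f\in\mathcal F}[\sigma_{e(\beta,\dot f)}]_\infty.$$
By definition, $X_\beta\in\mathcal{SN}$. An infinite tree has nodes of every length, so genericity gives
$$\sigma_\alpha(k)\in S\text{ infinitely often, for every infinite tree }S\in V_\alpha.\tag{$*$}$$
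By Lemma 3.3, the family $\langle\sigma_\alpha:\alpha<\pi\rangle$ is $\theta$-$\mathcal T$-unbounded.

Now let $T$ be locally in $\mathcal T$, and take $\xi<\pi$ with $T\in V_\xi$. Let $B$ be the set of $\alpha$ such that $\sigma_\alpha\sqsubset T[t]$ for some $t\in T$ with $T[t]\in\mathcal T$. Then $|B|<\theta$. Let $c\in V_{\xi+\omega}$ be a branch of $T$ that is generic over $V_\xi$ for the poset $T$. We have $c\in[\sigma_\alpha]_\infty$ in both of the following cases.

- If $\xi+\omega\le\alpha$, apply $(*)$ to the tree of initial segments of $c$.
- If $\alpha+\omega\le\xi$ and $\alpha\notin B$, then for each $m$ the set $T\cap\{\sigma_\alpha(k):k\ge m\}$ lies in $V_\xi$ and is dense in $T$. So $c$ passes through it.

These cases cover every $\alpha$ outside $B$, apart from the countably many at finite distance from $\xi$. Since $e$ is injective, $c\in X_\beta$ for all but fewer than $\theta$ many $\beta$. ∎

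**Corollary 4.4.** *Let $\theta_0\le\theta\le\lambda$, and consider a $(\theta_0,\lambda)$-standard iteration.*

(a) *Suppose that each iterand has size ${<}\theta$, is $\sigma$-centered, or is an algebra with a pfam. Then each null set contains $X_\beta$ for fewer than $\theta$ many $\beta$. Hence $\mathbf C_{[\lambda]^{<\theta}}\preceq_{\mathrm T}\mathcal J$ for every ideal $\mathcal J$ with $\mathcal{SN}\subseteq\mathcal J\subseteq\mathcal N$.*

(b) (cf. [Paw90]) *Suppose that each iterand has size ${<}\theta$ or is $\sigma$-centered. Then each real lies in $X_\beta$ for all but fewer than $\theta$ many $\beta$. Hence $\mathbf C_{[\lambda]^{<\theta}}\preceq_{\mathrm T}\mathbf C^\perp_{\mathcal{SN}}$.*

*Proof.* (a) The iterands are $\theta$-$\mathcal T^+$-good by Lemmas 3.2 and 4.2. Given a null set, take a closed set of positive measure disjoint from it, and remove its relatively open null subsets. The tree of initial segments of the remaining points is locally in $\mathcal T^+$.

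(b) The iterands are $\theta$-$\mathcal T^\infty$-good by Lemma 3.2. The initial segments of a real form a tree that is locally in $\mathcal T^\infty$. ∎

Theorem A is a third instance of Theorem 4.3. We first recall the system $\mathbf R^f_{\mathcal G}$ of [BCM25]. Here $f>0$ is increasing and $f(-1)=0$. The family $\mathcal G=\{h_n:n<\omega\}$ consists of increasing functions with $2^{k+1}h_n(k)\le h_{n+1}(k)$ for all $k$, and $h_n(k)<2^{f(k)-f(k-1)}$ for $k\ge n$. Let $\mathcal S_n$ be the set of sequences $\psi$ such that, for all $k$,
$$\psi(k)\subseteq2^{f(k)},\qquad|\psi(k)|\le h_n(k),\qquad|\psi(k)|<2^{f(k)-f(k-1)}.$$
For $t\in L:=\bigcup_k2^{f(k)}$ and $\psi\in\mathcal S:=\bigcup_n\mathcal S_n$, put
$$T_{t,\psi}=\{s\text{ comparable with }t:\ s{\upharpoonright}f(k)\notin\psi(k)\text{ whenever }|t|<f(k)\le|s|\}.$$
Then $\mathbf R^f_{\mathcal G}=\langle L\times(2^{<\omega})^\omega,\mathcal S,\sqsubset^f\rangle$, where $(t,\sigma)\sqsubset^f\psi$ means that $t\subseteq\sigma(n)\in T_{t,\psi}$ for only finitely many $n$.

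*Proof of Theorem A.* Each $T_{t,\psi}$ is infinite, since a node of length $f(k-1)$ has more than $|\psi(k)|$ extensions of length $f(k)$. The sets
$$\mathcal T_n=\{T_{t,\psi}:t\in L,\ |t|\le f(n),\ \psi\in\mathcal S_n\}$$
are continuous images of compact sets, so they define a tree class $\mathcal T$. For $\sigma\in\Sigma$, we have $(t,\sigma)\sqsubset^f\psi$ iff $\sigma\sqsubset T_{t,\psi}$.

Every $\theta$-$\mathbf R^f_{\mathcal G}$-good poset is therefore $\theta$-$\mathcal T$-good. Indeed, a name for a member of $\mathcal T$ has the form $T_{\dot t,\dot\psi}$. If $H$ witnesses goodness for $\dot\psi$, then $\{T_{t,\psi}:t\in L,\ \psi\in H\}$ witnesses it for this name. So Theorem 4.3 applies.

In $V_\pi$, let $Z\in\mathcal{SN}$ and take $\tau\in2^f$ with $Z\subseteq\bigcup_k[\tau(k)]$. Let $T$ be the tree of nodes that extend no $\tau(k)$. The $\tau(k)$ have distinct positive lengths, so $T$ is non-empty and has no terminal nodes. Define $\psi\in\mathcal S$ by $\psi(0)=\emptyset$ and $\psi(k)=\{\tau(k)\}$ for $k>0$. Then $T[t]=T_{t,\psi}$ for all $t\in T\cap L$, so $T$ is locally in $\mathcal T$. Since $Z\cap[T]=\emptyset$, we have $X_\beta\subseteq Z$ for fewer than $\theta$ many $\beta$. ∎

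## 5. Applications I

*Proof of Theorem B.* The cofinality of an ideal has cofinality at least its additivity, so $\operatorname{cf}(\lambda)\ge\kappa$. Take a FS iteration of length $\lambda$ of algebras $\mathbb B_F$ with $|F|<\kappa$. It is $(\aleph_1,\lambda)$-standard and forces $\mathfrak c=\lambda$.

The equality $\operatorname{cof}([\lambda]^{<\kappa})=\lambda$ persists in ccc extensions. Hence, by bookkeeping, we can arrange that each family of fewer than $\kappa$ Borel null sets in $V_\lambda$ is included in one of the families $F$. This gives $\kappa\le\operatorname{cov}(\mathcal N)$, and so $\kappa\le\operatorname{cov}(\mathcal{SN})$ and $\kappa\le\operatorname{non}(\mathcal M)$.

Corollary 4.4(a), with $\theta=\aleph_1$, gives $\operatorname{add}(\mathcal J)=\aleph_1$ for every $\sigma$-ideal $\mathcal J$ between $\mathcal{SN}$ and $\mathcal N$. Part (b), with $\theta=\kappa$, gives $\operatorname{cov}(\mathcal{SN})\le\kappa$ and $\lambda\le\operatorname{non}(\mathcal{SN})$. Lemmas 3.2 and 3.3, applied to $\mathbf{Ed}$ and to Cohen reals, give $\operatorname{non}(\mathcal M)\le\kappa$ and $\lambda\le\operatorname{cov}(\mathcal M)$.

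It remains to show that no family $\{Z_\alpha:\alpha<\lambda\}\subseteq\mathcal{SN}$ is cofinal. Cohen forcing adds a perfect set of Cohen reals, and $Z_\alpha$ contains no perfect set. So we can pick $x_\alpha\notin Z_\alpha$ that is Cohen over $V_\alpha$. We claim that $\{x_\alpha:\alpha<\lambda\}\in\mathcal{SN}$.

Given an increasing $f$, choose $\sigma(2k)\in2^{f(2k)}$ so that $\bigcup_k[\sigma(2k)]$ is dense. This open set is coded in some $V_\gamma$ with $\gamma<\lambda$, so it contains $x_\alpha$ for all $\alpha\ge\gamma$. Fewer than $\operatorname{non}(\mathcal{SN})$ points remain, and the odd terms of $\sigma$ can be chosen to cover them. ∎

## 6. Applications II: Cichoń's maximum

As in [GKMS22, BCM25], we first separate the left side of the diagram and then intersect the poset with an elementary submodel.

### 6.1. An algebra that increases $\operatorname{cov}(\mathcal{SN})$

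Define
$$\ell_0=0,\qquad d(k)=2^{k(\ell_k+1)},\qquad\ell_{k+1}=\ell_k+d(k)+k,\qquad J_k=[\ell_k,\ell_{k+1}).$$
Let $\mathbf{Ed}_J$ be the system on $2^\omega$ in which $y$ bounds $x$ if $x{\upharpoonright}J_k\ne y{\upharpoonright}J_k$ for almost all $k$.

Put $g(k)=\ell_{k+1}$. Each $A\in\mathcal I_g$ lies in some $[\sigma]_\infty$ with $|\sigma(k)|\ge g(k)$ for almost all $k$. If $x$ agrees with $\sigma(k)$ on $J_k$ for these $k$, then every bound of $x$ is outside $A$. Therefore
$$\mathfrak b(\mathbf{Ed}_J)\le\operatorname{cov}(\mathcal I_g)\le\mathrm{supcov}\le\operatorname{cov}(\mathcal{SN}),\qquad\operatorname{non}(\mathcal{SN})\le\operatorname{non}(\mathcal I_g)\le\mathfrak d(\mathbf{Ed}_J).\tag{$\dagger$}$$

The closed set $C_{x,m}=\{y:\forall k\ge m\ \ y{\upharpoonright}J_k\ne x{\upharpoonright}J_k\}$ has relative measure at least $1-2^{1-m-d(m)}$ in every $[s]$ with $|s|=\ell_m$. So, for $F\subseteq2^\omega$, the algebra $\mathbb A_F:=\mathbb B(\{C_{x,m}:x\in F,\ m<\omega\})$ adds an $\mathbf{Ed}_J$-bound for $F$. The next lemma will keep $\operatorname{cov}(\mathcal N)$ small.

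**Lemma 6.1.** *There is a compact $F_\sigma$ system $\mathbf K$ with the following properties.*

(a) *A Cohen real over a model is $\mathbf K$-unbounded over it.*

(b) *Every $\theta$-$\mathbf K$-unbounded family yields a $\theta$-$\mathbf C^\perp_{\mathcal N}$-unbounded family with the same index set.*

(c) *Every $\mathbb A_F$ is $\mathbf K$-good.*

*Proof.* Let $X=\prod_k[d(k)]^{\le2^{k\ell_k}}$ and $Y_n=\prod_k[d(k)]^{\le2^{n\ell_k}}$. Put $S\sqsubset_n\varphi$ iff $\varphi\in Y_n$ and $\varphi(k)\not\subseteq S(k)$ for all $k\ge n$.

(a) If $\varphi\in Y_n$, then $\varphi(k)$ is a possible value of $S(k)$ for every $k\ge n$.

(b) Identify $2^\omega$ with $\prod_kd(k)$. The set $N_S=\{y:\exists^\infty k\ y(k)\in S(k)\}$ is null, since $|S(k)|/d(k)\le2^{-k}$. If $y\notin N_S$, then $S\sqsubset\langle\{y(k)\}:k<\omega\rangle$.

(c) Let $\dot\varphi$ name a member of $Y$, and extend Lebesgue measure to a pfam on the completion of $\mathbb A_F$. For $s\in2^{\ell_k}$, choose $v_s\subseteq d(k)$ such that $\|\dot\varphi(k)=v_s\|$ has relative measure at least $2^{-d(k)}$ in $[s]$. Define $\varphi_n\in Y_{n+1}$ by
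$$\varphi_n(k)=\bigcup\{v_s:s\in2^{\ell_k},\ |v_s|\le2^{n\ell_k}\}.$$

Suppose that $a\Vdash S\sqsubset_n\dot\varphi$. Modulo a null set, $a$ contains a non-empty set $U\cap\bigcap_{i<q}C_{x_i,m_i}$ with $U$ open. Pick $z$ in this set. For large $k$ and $s=z{\upharpoonright}\ell_k$, the set contains $[s]\cap\bigcap_{i<q}C_{x_i,k}$. So, for large $k$, the relative measure of $a$ in $[s]$ is at least
$$1-q\,2^{1-k-d(k)}>1-2^{-d(k)}.$$
Then $a$ is compatible with $\|\dot\varphi(k)=v_s\|$, which implies $v_s\subseteq\varphi_n(k)$ and $v_s\not\subseteq S(k)$. Hence $S\sqsubset\varphi_n$, and $\{\varphi_n:n<\omega\}$ witnesses goodness. ∎

### 6.2. The left side

Let $\gamma$ be uncountable regular. A *simple matrix iteration* of height $\gamma$ consists of FS iterations $\langle\mathbb P_{\alpha,\xi}:\xi\le\pi\rangle$ for $\alpha\le\gamma$, with extensions $V_{\alpha,\xi}$. At stage $\xi$ one chooses a row $\Delta(\xi)<\gamma$ and a $\mathbb P_{\Delta(\xi),\xi}$-name for a poset $\mathbb Q_\xi$ that is ccc in $V_{\gamma,\xi}$. The rows $\alpha\ge\Delta(\xi)$ force with $\mathbb Q_\xi$, and the others force trivially. Let $\mathbb E$ be the usual $\sigma$-centered poset adding an eventually different real.

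**Theorem 6.2.** *Every simple matrix iteration has the following properties.*

(a) ([BF11]; see [BCM21, Sec. 2]) *If $\alpha\le\alpha'$ and $\xi\le\xi'$, then $\mathbb P_{\alpha,\xi}$ is a complete suborder of $\mathbb P_{\alpha',\xi'}$. Moreover, $\mathbb P_{\gamma,\xi}$ is the direct limit of $\langle\mathbb P_{\alpha,\xi}:\alpha<\gamma\rangle$.*

(b) ([CM19, Thm. 5.4]) *If, for each $\alpha<\gamma$, $c_\alpha\in V_{\alpha+1,\xi_\alpha}$ is Cohen over $V_{\alpha,\xi_\alpha}$, then each $c_\alpha$ is Cohen over $V_{\alpha,\pi}$.*

(c) ([BCM21, Sec. 3 and Thm. 4.4]) *If each $\mathbb Q_\xi$ has size ${<}\theta$ or is $\mathbb E^{V_{\Delta(\xi),\xi}}$, then $\mathbb P_{\gamma,\pi}$ preserves the $\theta$-$\mathbf D$-unbounded families of the ground model.*

With $\lambda$ as in Theorem C, put $\kappa_0=\lambda$ and $\kappa_j=(2^{\kappa_{j-1}})^+$ for $1\le j\le10$. Put $\theta_i=\kappa_{2i-1}$ for $1\le i\le5$. The table defines systems $\mathbf R_i$ and $\mathbf S_i$, in which members of $\mathcal N$ are represented by Borel codes. It also lists a poset adding an $\mathbf R_i$-bound for a given set $F$ of size ${<}\theta_i$.

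| $i$ | $\mathbf R_i$ | $\mathbf S_i$ | poset | properties |
|---|---|---|---|---|
| 1 | $\mathbf{Lc}$ | $\langle\mathcal{SN},\mathcal N,\subseteq\rangle$ | localization forcing with side conditions from $F$ | $\sigma$-linked, size ${<}\theta_1$ |
| 2 | $\mathbf C^\perp_{\mathcal N}$ | $\mathbf C^\perp_{\mathcal N}$ | $\mathbb B_F$ | pfam, size ${<}\theta_2$ |
| 3 | $\mathbf{Ed}_J$ | $\mathbf C^\perp_{\mathcal{SN}}$ | $\mathbb A_F$ | pfam, size ${<}\theta_3$ |
| 4 | $\mathbf D$ | $\mathbf D$ | Hechler forcing with side conditions from $F$ | $\sigma$-centered, size ${<}\theta_4$ |
| 5 | $\mathbf{Ed}$ | $\mathbf{Ed}$ | $\mathbb E$ | $\sigma$-centered |

The properties in the last column persist in larger models.

**Lemma 6.3.** *Some ccc poset $\mathbb P$ forces the following for $1\le i\le5$.*

(a) $\mathfrak b(\mathbf R_i)\ge\theta_i$.

(b) *For $j\in\{2i-1,2i\}$, there is a $\kappa_j$-$\mathbf S_i$-unbounded family indexed by $\kappa_j$.*

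*Proof.* First add $\kappa_8$ Cohen reals, which form an $\aleph_1$-$\mathbf D$-unbounded family. Then force with a simple matrix iteration of height $\kappa_9$ and length $\kappa_{10}$. For $\xi<\kappa_9$, let $\Delta(\xi)=\xi+1$ and add a Cohen real $c_\xi$. At each later stage $\xi$, bookkeeping supplies an $i$, a row $\alpha<\kappa_9$, and a set $F\in V_{\alpha,\xi}$ of fewer than $\theta_i$ members of the domain of $\mathbf R_i$. Put $\Delta(\xi)=\alpha$ and use the poset from the table, computed in $V_{\alpha,\xi}$.

By Theorem 6.2(a) and the ccc, every such $F$ of the final model lies in some $V_{\alpha,\xi}$ with $\alpha<\kappa_9$ and $\xi<\kappa_{10}$. Since $\kappa_{10}^{\kappa_9}=\kappa_{10}$, the bookkeeping can treat them all. This proves (a).

The whole poset $\mathbb P$ is an $(\aleph_1,\kappa_{10})$-standard iteration. For $i\le4$, it suffices for (b) to find a $\theta_i$-$\mathbf S_i$-unbounded family of size at least $\kappa_{2i}$ and restrict it.

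- For $i=1$ and $i=3$, use parts (a) and (b) of Corollary 4.4, respectively.
- For $i=2$, all iterands are $\theta_2$-$\mathbf K$-good by Lemmas 3.2 and 6.1(c). Apply Lemma 3.3 and Lemma 6.1(a),(b).
- For $i=4$, apply Theorem 6.2(c) to the first $\kappa_8$ Cohen reals.

For $i=5$, the family $\langle c_\alpha:\alpha<\kappa_9\rangle$ works for $j=9$, by Theorem 6.2(a),(b). For $j=10$, take a Cohen real over each $V_{\kappa_9,\xi}$ with $\xi<\kappa_{10}$. ∎

### 6.3. Intersecting with a submodel

Put $\nu_{2i-1}=\lambda^{\mathfrak b}_i$ and $\nu_{2i}=\lambda^{\mathfrak d}_i$. Order $\Lambda_j=\prod_{l=j}^{10}\nu_l$ coordinatewise, so that
$$\mathfrak b(\Lambda_{2i-1})=\lambda^{\mathfrak b}_i\qquad\text{and}\qquad|\Lambda_{2i-1}|=\lambda^{\mathfrak d}_i.$$
Fix a large regular $\chi$. A *model* is an elementary submodel of $H_\chi$, equipped with a fixed well-order, that contains $\mathbb P$ and all the $\kappa_j$ as elements. Because of the well-order, an intersection of models is a model.

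**Lemma 6.4.** *There is a model $N\supseteq\lambda$ of size $\lambda$, closed under countable sequences, such that for $1\le j\le10$:*

(a) *$N$ is covered by sets $A_\eta\in N$ of size ${<}\kappa_j$ that increase with $\eta\in\Lambda_j$;*

(b) *$N\cap\kappa_j$ has cofinality $\nu_j$.*

*Proof.* For $j=10,9,\dots,1$ in turn, choose an increasing chain of models $\langle N_{j,\alpha}:\alpha<\nu_j\rangle$, with union $N_j$. Require that $N_{j,\alpha}$ has size $2^{\kappa_{j-1}}$, includes $\kappa_{j-1}$, is closed under $\kappa_{j-1}$-sequences, and has all previously chosen models as elements. Finally, choose a model $N_0\supseteq\lambda$ of size $\lambda$, closed under countable sequences, that has every $N_{j,\alpha}$ as an element. Then $N=\bigcap_{l=0}^{10}N_l$ includes $\lambda$, has size $\lambda$, and is closed under countable sequences.

For $\eta\in\Lambda_j$, put $A_\eta=\bigcap_{l\ge j}N_{l,\eta(l)}$. These sets increase with $\eta$, cover $N$, and have size ${<}\kappa_j$. For $l>j$, we have $A_\eta\in N_l$ by the closure of $N_{l,\eta(l)}$. For $l\le j$, we have $A_\eta\in N_l$ because the models being intersected are elements of $N_l$. This proves (a).

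The ordinal $\sup(A_\eta\cap\kappa_j)=\sup(N_{j,\eta(j)}\cap\kappa_j)$ belongs to $N\cap\kappa_j$ and is strictly increasing in $\eta(j)$. These ordinals are cofinal in $N\cap\kappa_j$, which proves (b). ∎

*Proof of Theorem C.* We force with $\mathbb P\cap N$. By the ccc, the closure of $N$ and elementarity, its maximal antichains are exactly the maximal antichains of $\mathbb P$ that belong to $N$. So it is a ccc complete suborder of $\mathbb P$. Let $G$ be $\mathbb P$-generic and $W=V[G\cap N]$. The reals of $W$ are exactly those with a name in $N$.

*Step 1: in $W$, $\mathfrak b(\mathbf R_i)\ge\lambda^{\mathfrak b}_i$ and $\mathfrak d(\mathbf R_i)\le\lambda^{\mathfrak d}_i$.*

For $\eta\in\Lambda_{2i-1}$, the set $A_\eta\in N$ has size ${<}\theta_i$. By Lemma 6.3(a), $N$ contains a name $\dot y_\eta$ for a common bound of all members of the domain of $\mathbf R_i$ named in $A_\eta$. In $W$, each $x$ is then bounded by $y_\eta$ for all $\eta$ above some $\eta_x$. Hence $\mathfrak b(\mathbf R_i)\ge\mathfrak b(\Lambda_{2i-1})$ and $\mathfrak d(\mathbf R_i)\le|\Lambda_{2i-1}|$.

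*Step 2: in $W$, $\mathfrak b(\mathbf S_i)\le\lambda^{\mathfrak b}_i$ and $\mathfrak d(\mathbf S_i)\ge\lambda^{\mathfrak d}_i$.*

Let $j\in\{2i-1,2i\}$, and take names $\langle\dot x_\beta:\beta<\kappa_j\rangle\in N$ for the family in Lemma 6.3(b). Every potential bound $y\in W$ is a real with a name in $N$. By the ccc and elementarity, there is a $\beta_y\in N\cap\kappa_j$ such that $y$ is forced to bound no $x_\beta$ with $\beta\ge\beta_y$.

For $i=2,4,5$, the $x_\beta$ are reals, and $\langle x_\beta:\beta\in N\cap\kappa_j\rangle\in W$.

For $i=1,3$, the $x_\beta$ are strong measure zero sets, and we use $\langle x_\beta\cap W:\beta\in N\cap\kappa_j\rangle$ instead. This sequence is in $W$, because $G\cap N$ decides "$\dot z\in\dot x_\beta$" whenever $\dot z,\beta\in N$. For each increasing $f\in W$, elementarity gives a name in $N$ for a cover of $x_\beta$ in $2^f$. So $x_\beta\cap W$ has strong measure zero in $W$. Now let $\beta\ge\beta_y$ be in $N$. If $i=1$, then $N$ contains a name for a point of $x_\beta$ outside the null set $y$. If $i=3$, then $y\in x_\beta\cap W$. Either way, $y$ does not bound $x_\beta\cap W$.

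In all cases, $W$ contains a family indexed by $N\cap\kappa_j$ such that each $y$ bounds its members only on a bounded set of indices. By Lemma 6.4(b), $\mathfrak b(\mathbf S_i)\le\nu_j\le\mathfrak d(\mathbf S_i)$.

*Step 3: the values.*

Rows 2, 4 and 5 of Theorem C follow because $\mathbf R_i=\mathbf S_i$. Row 3 follows from $(\dagger)$. Every ideal $\mathcal J$ between $\mathcal{SN}$ and $\mathcal N$ satisfies $\operatorname{add}(\mathcal J)\le\mathfrak b(\mathbf S_1)$ and $\mathfrak d(\mathbf S_1)\le\operatorname{cof}(\mathcal J)$. With Fact 2.1(a),(b), this gives row 1 and $\operatorname{cof}(\mathcal{SN})\ge\lambda^{\mathfrak d}_1$.

Since $\lambda\subseteq N$, the model $W$ contains $\lambda$ Cohen reals. As $|\mathbb P\cap N|\le\lambda$, counting names gives the values of $\mathfrak c$ and $2^{\mathfrak d}$.

Finally, suppose that $\lambda^{\mathfrak d}_1$ many boxes are cofinal in $([\lambda^{\mathfrak d}_1]^{<\lambda^{\mathfrak b}_1})^{\lambda^{\mathfrak d}_4}$ in $V$. By the ccc, each function from $\lambda^{\mathfrak d}_4$ to $\lambda^{\mathfrak d}_1$ in $W$ lies in a ground model box with countable sides, and hence in one of these boxes. Fact 2.1(c) gives $\operatorname{cof}(\mathcal{SN})\le\lambda^{\mathfrak d}_1$. ∎

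## 7. Discussion

Theorems B and C are obtained here without the system $\mathbf R^f_{\mathcal G}$. In particular, we neither use nor reprove the result of [BCM25] that algebras with a pfam are $\mathbf R^f_{\mathcal G}$-good. Corollary 4.4(a) gives the conclusion of Theorem A directly for iterations of such algebras, including random forcing. We have not treated the variant constellations in Sections 6 and 7 of [BCM25].

The models of Theorems B and C satisfy $\operatorname{add}(\mathcal N)=\operatorname{add}(\mathcal{SN})$. Cardona, Repický and Shelah [CRS25] separate these two cardinals. The order $\operatorname{add}(\mathcal{SN})<\operatorname{non}(\mathcal{SN})<\operatorname{cov}(\mathcal{SN})<\operatorname{cof}(\mathcal{SN})$, asked about in [BCM25], is not addressed by our argument.
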